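\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\re}{Re}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\let\phi=\varphi

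\title[Polynomial approximation in heat kernel spaces]
{Polynomial approximation in heat kernel spaces on complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sub-Laplacian on a connected complex Lie group $G$ determines
spaces $\cH^p_t(G)$ of holomorphic functions that are $p$-integrable
against the heat kernel at time~$t$. For simply connected nilpotent
$G$, density of polynomials in these spaces has been known only in
the presence of a grading compatible with the sub-Laplacian. We
remove this assumption for all but countably many~$t$. More
generally, on every connected linear complex Lie group the matrix
coefficients of finite-dimensional representations are dense for all
but countably many~$t$; whether exceptional values occur is left
open. The proof passes through holomorphic functions of exponential
type and rests on two auxiliary results: (1)~a word length function
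on a linear group is equivalent to a plurisubharmonic function;
(2)~a holomorphic function of finite order is a limit of polynomials
with an arbitrarily small loss of type. As an application, we prove
strong hypercontractivity with Janson's constant for every connected
complex Lie group and every~$t$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected complex Lie group and let $V$ be a complex
subspace that generates its Lie algebra $\fg$. A Hermitian inner
product on $V$ defines a left-invariant sub-Laplacian and hence heat
kernel measures $\mu_t$ on~$G$. We write $\cH^p_t(G)$ for the space
of holomorphic functions in $L^p(\mu_t)$. For $G=\CC^m$ and $p=2$
this is the Segal--Bargmann space, in which the monomials form an
orthogonal basis. The spaces $\cH^2_t(G)$ on a general group were
studied by Driver and Gross \cite{DG97} for $V=\fg$, and by Driver,
Gross and Saloff-Coste \cite{DGS1} for arbitrary~$V$. They showed
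that, on a simply connected group, taking Taylor coefficients at the
identity is a unitary map from $\cH^2_t(G)$ onto a certain space
$J^0_t$ of tensors over~$\fg$. This paper is about the analogue of
the completeness of the monomials.

The basic question concerns a simply connected nilpotent group. Are
the polynomials dense in $\cH^2_t(G)$, or, in the language of Taylor
coefficients, are the tensors of finite rank dense in $J^0_t$? For
the latter property nilpotency is necessary; cf.\ \cite{Gr98}. In
\cite{DGS2} density is proved when $\fg$ is graded and the
sub-Laplacian is adapted to the grading, and the general nilpotent
case is left open. The result was extended to $1\le p<\infty$, for
stratified groups, by Eldredge, Gross and Saloff-Coste
\cite[Th.~4.2]{EGS}. On a group that is not nilpotent, the natural
substitutes for polynomials are the matrix coefficients of
finite-dimensional holomorphic representations. Their density is
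known for the complexification of a group $K$ of compact type with an
$\Ad K$-invariant inner product \cite{Ha94,DHK}. All these cases
have a compact group of symmetries preserving $\mu_t$, over which one
can average. For general $G$ and $V$ there is no such group, and we
know of no earlier density theorem that does without it.

Our main result (Theorem~\ref{dens}) needs no symmetry. \emph{If $G$
is linear, in particular, if it is simply connected, then for every
$V$, every inner product and every $p>0$ the matrix coefficients are
dense in $\cH^p_t(G)$ for all $t$ outside a countable set. For a
simply connected nilpotent group the same is true of the
polynomials.} This stops short of a complete answer in one respect:
we do not know whether the exceptional set is always empty. For every
$t$ without exception, we show that the closure contains all
$\cH^p_s(G)$ with $s>t$ and that density holds for all $p$ outside a
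countable set. We also give a condition, weaker than the existence of
an adapted grading, under which there are no exceptions
(Proposition~\ref{allt}). Linearity cannot be omitted: on a certain
nilpotent Stein group density fails for all $p$ and~$t$
(Example~\ref{nonlin}).

The method comes from Aristov's description of the algebra
$\cO_{exp}(G)$ of holomorphic functions of exponential type
\cite{Ar19}. He splits a word length function $\ell$ on a linear group
into three explicit summands and reads off the structure of
$\cO_{exp}(G)$ from them. For example, in suitable coordinates on the
Heisenberg group and on the simply connected non-abelian group of
dimension~$2$, the function $\ell$ is equivalent to
$$
|x|+|y|+|z|^{1/2}\qquad\text{and}\qquad |x|+\log(1+|y|)\,,
$$
respectively. Both expressions are plurisubharmonic, and the
splitting shows that this is so on every connected linear group
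(Section~\ref{PSH}).

A function in $\cH^2_t(G)$ may grow like $e^{d^2/2t}$, where $d$ is
the Carnot--Carath\'eodory distance to the identity. Here the constant
in the exponent is essential, whereas the splitting describes $d$
only up to a bounded factor. To overcome this, we cut a
plurisubharmonic weight of quadratic growth down to linear growth at
many different scales and take the mean. Each cut costs an
uncontrolled constant, but only near its own scale, so the mean costs
arbitrarily little. The $L^2$ estimate for $\dbar$ then supplies
approximating functions of exponential type (Section~\ref{APP}). This
last step follows the scheme used by Taylor \cite{Ta71} and Sibony
\cite{Si76} for weighted polynomial approximation in~$\CC^m$.

The approximation theorem also settles the question of strong
hypercontractivity. In \cite{EGS} this property is derived, for a
stratified complex group, from a logarithmic Sobolev inequality for
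$\mu_t$, and the contraction time depends on the constant in that
inequality. We show in Section~\ref{SH} that
$$
\|f\|_{L^q(\mu_s)}\le\|f\|_{L^p(\mu_t)}\qquad (p\le q,\ qs\le pt)
$$
for holomorphic functions on an arbitrary connected complex Lie group,
with no further hypothesis. The range is the one found by Janson
\cite{Ja83} for $\CC^m$, and it is optimal on every stratified group.

\section{Plurisubharmonic form of a word length function}\label{PSH}

We use the terminology of \cite{Ar19} and \cite{HiNe}. A complex Lie
group is \emph{linear} if it has a faithful finite-dimensional
holomorphic representation. A connected group is linear iff it has
the form $B\rtimes L$ with $B$ simply connected solvable and $L$
\emph{linearly complex reductive}, i.e., the universal
complexification of a compact group \cite[Th.~16.3.7]{HiNe}. By the
Levi decomposition, all simply connected complex Lie groups are
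linear.

By a \emph{length function} on a connected Lie group $G$ we mean a
locally bounded subadditive function $G\to[0,\infty)$. We write
$u\lesssim v$ if $u\le Cv+C$ for some constant $C$, and $u\simeq v$ if
also $v\lesssim u$. Throughout, $\ell$ is the word length with respect
to a compact symmetric neighbourhood of the identity~$1$. Every length
function is $\lesssim\ell$, and the Haar measure of $\{\ell\le r\}$
grows at most exponentially in~$r$.

A function $f\in\cO(G)$ is of \emph{exponential type} if
$|f|\le Ce^{C\ell}$ for some $C$. The space $\cO_{exp}(G)$ of such
functions is the inductive limit of the Banach spaces with norms
$\sup|f|e^{-n\ell}$, $n\in\N$. It contains the algebra $\cM(G)$ of
matrix coefficients of finite-dimensional holomorphic
representations. The next theorem collects what we take from
\cite[Pr.~3.13, Ths.~3.14, 4.1, Cor.~5.11]{Ar19}; on polynomial
density in $\cO_{exp}(G)$ see also \cite{Ar23}.

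\begin{thm}[Aristov]\label{Ar}
Let $G=B\rtimes L$ be a connected linear complex Lie group, $E$ its
exponential radical, and $\fb$, $\fe$ the Lie algebras of $B$, $E$.
Let $\fh$ be a Cartan subalgebra of $\fb$ and $\fv$ a complement of
$\fh\cap\fe$ in~$\fh$.

\emph{(A)} The normal subgroup $E$ lies in $B$, both $E$ and $B/E$ are
simply connected nilpotent, and $L$ acts trivially on $B/E$.

\emph{(B)} The map
$\Theta\colon\fe\times\fv\times L\to G$,
$(\eta,\xi,l)\mapsto\exp(\eta)\exp(\xi)\,l$, is biholomorphic, and
$$
\ell(\Theta(\eta,\xi,l))\simeq
\log(1+\|\eta\|)+\ell_1(\exp(\xi)E)+\ell_2(l)\,,
$$
where $\ell_1$ and $\ell_2$ are word length functions on $B/E$
and~$L$.

\emph{(C)} The regular functions on the affine variety
$\fe\times\fv\times L$, transferred to $G$ by $\Theta$, form a dense
subalgebra of $\cO_{exp}(G)$.
\end{thm}

We denote the subalgebra in part (C) by $\cP(G)$ and call its elements
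\emph{polynomials}. If $G$ is simply connected nilpotent, then $E$ and
$L$ are trivial and these are the usual polynomials in exponential
coordinates. In general $\cP(G)$ depends on $\fh$, which we always
choose as in the following lemma.

\begin{lm}\label{PinM}
For a suitable Cartan subalgebra $\fh$ we have $\cP(G)\subset\cM(G)$.
\end{lm}
\begin{proof}
The action of $L$ is completely reducible on $\fb$ and trivial on
$\fb/\fe$. Hence $\fb=\fb^L+\fe$, where $\fb^L$ is the space of fixed
vectors. By Lie's theorem, the eigenvalues of $\ad x$ on $\fb$ are the
values at $x\in\fb$ of finitely many linear forms. These forms vanish
on the nilpotent ideal $\fe$, so $\fb^L$ contains a regular element
$x$ of~$\fb$. The generalized kernel $\fh$ of $\ad x$ is then an
$L$-invariant Cartan subalgebra.

Let $*$ be the Campbell--Hausdorff product, which is polynomial on each
of the nilpotent algebras $\fe$ and $\fh$. For $\zeta\in\fh$, let
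$\beta(\zeta)$ be its projection to $\fv$ along $\fh\cap\fe$ and put
$\alpha(\zeta):=\zeta*(-\beta(\zeta))$. As $\fh\cap\fe$ is an ideal of
$\fh$, it contains $\alpha(\zeta)$. Moreover,
$\exp\zeta=\exp\alpha(\zeta)\exp\beta(\zeta)$. Therefore, for
$\eta'\in\fe$, $\xi'\in\fv$ and $l'\in L$,
\begin{align*}
\exp(\eta')\,\Theta(\eta,\xi,l)&=\Theta(\eta'*\eta,\ \xi,\ l)\,,\\
\exp(\xi')\,\Theta(\eta,\xi,l)&=
\Theta\bigl((e^{\ad\xi'}\eta)*\alpha(\xi'*\xi),\
\beta(\xi'*\xi),\ l\bigr)\,,\\
l'\,\Theta(\eta,\xi,l)&=
\Theta\bigl((\Ad_{l'}\eta)*\alpha(\Ad_{l'}\xi),\
\beta(\Ad_{l'}\xi),\ l'l\bigr)\,.
\end{align*}
Every left translation of $G$ is a composition of three such maps. So
it acts on $L$ by a left translation and on $\fe\times\fv$ by a
polynomial map whose degree is bounded by a constant depending only
on~$G$. It follows that the left translates of any $h\in\cP(G)$ span a
finite-dimensional space, and this means that $h\in\cM(G)$.
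\end{proof}

\begin{pr}\label{psi}
On a connected linear complex Lie group there is a continuous
plurisubharmonic function $\psi\ge1$ such that $\psi\simeq\ell$.
\end{pr}
\begin{proof}
We examine the last two summands in Theorem~\ref{Ar}(B). Identify
$\fv$ with the nilpotent algebra $\fb/\fe$. In complex linear
coordinates $\xi_i$ adapted to its lower central series,
$\ell_1(\exp(\xi)E)\simeq\max_i|\xi_i|^{1/w_i}$ for some positive
integers $w_i$ \cite{Gu73}.

Next, embed $L$ in some $\SL_N(\CC)$ so that a maximal compact subgroup
$K$ consists of unitary matrices. Each $l\in L$ is $k\exp Y$, where
$k\in K$ and $Y$ is a Hermitian matrix of trace zero in the Lie algebra
of~$L$. For the operator norm, $\log\|l\|$ is the largest eigenvalue of
$Y$, whence $\ell_2(l)\lesssim\|Y\|\le N\log\|l\|$. Conversely,
$\log\|l\|$ is a length function, so $\log\|l\|\simeq\ell_2(l)$. Thus
we can take
$$
\psi(\Theta(\eta,\xi,l)):=
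1+\log(1+\|\eta\|)+\max_i|\xi_i|^{1/w_i}+\log\|l\|\,,
$$
in which every term is non-negative, continuous and plurisubharmonic.
\end{proof}

\section{Approximation of functions of finite order}\label{APP}

In this section $G$ is a connected linear complex Lie group, $\psi$ is
the function from Proposition~\ref{psi}, and integrals are taken with
respect to a left Haar measure. The point of the following theorem is
that $\sigma'$ may be arbitrarily close to $\sigma$, although $d$ is
known only up to equivalence and need not be plurisubharmonic.

\begin{thm}\label{approx}
Let $d$ be a length function on $G$ with $d\simeq\ell$, let $a>1$, and
let $0<\sigma<\sigma'$. If $f\in\cO(G)$ and $|f|\le Ce^{\sigma d^a}$,
then there are $h_j\in\cP(G)$ such that
$$
\sup_G|f-h_j|\,e^{-\sigma'd^a}\to0\,.
$$
\end{thm}

Two lemmas precede the proof. The first one carries out the averaging
over scales.

\begin{lm}\label{cut}
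Let $a>1$ and let $\phi$ be a continuous plurisubharmonic function on
$G$ with $0\le\phi\le A\psi^a$. For any $\delta>0$ and $r\ge1$ there is
a continuous plurisubharmonic function $\phi'\ge0$ such that
$$
\phi'=\phi\ \text{ on }\{\psi\le r\},\qquad
\phi'\le\phi+\delta\psi^a,\qquad \phi'\lesssim\psi\,.
$$
\end{lm}
\begin{proof}
For $R\ge2r$ put $\theta_R:=4AR^{a-1}(\psi-R/2)$. Where
$3R/4<\psi<R$, we have $\theta_R\ge AR^a\ge\phi$. Hence
$$
\phi_R:=\begin{cases}
\max\{\phi,\theta_R\}&\text{on }\{\psi<R\},\\
\theta_R&\text{on }\{\psi>3R/4\}
\end{cases}
$$
is a well-defined non-negative continuous plurisubharmonic function.
It coincides with $\phi$ on $\{\psi\le r\}$, and
$\phi_R\lesssim\psi$. Also $\phi_R\le\phi+\theta_R^+$, where
$\theta_R^+$ is the positive part of~$\theta_R$.

Now $\theta_R^+\le4AR^{a-1}\psi$, and $\theta_R^+$ vanishes unless
$R<2\psi$. Summing a geometric progression, we get
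$$
\sum_{j=1}^\infty\theta^+_{2^jr}\le
\frac{2^{a+1}A}{1-2^{1-a}}\,\psi^a\,.
$$
So $\phi':=n^{-1}\sum_{j=1}^n\phi_{2^jr}$ has the required properties
when $n$ is large.
\end{proof}

We measure differential forms by a fixed left-invariant Hermitian
metric.

\begin{lm}\label{dbar}
There is $b>0$ with the following property. If $\phi$ is a continuous
plurisubharmonic function and $v$ is a smooth $\dbar$-closed
$(0,1)$-form with compact support, then $v=\dbar u$ for a smooth
function $u$ satisfying
$$
\int_G|u|^2e^{-\phi-b\psi}\le\int_G|v|^2e^{-\phi+b\psi}\,.
$$
\end{lm}
\begin{proof}
Take a faithful holomorphic representation $\pi$ and set
$\chi:=\log(1+\|\pi\|_2^2)$, where $\|\cdot\|_2$ is the
Hilbert--Schmidt norm. At a point $g$, the value of the Levi form of
$\chi$ on the left translate of $X\in\fg$ is at least
$$
\frac{\|\pi(g)\,d\pi(X)\|_2^2}{(1+\|\pi(g)\|_2^2)^2}\,.
$$
Since $d\pi$ is injective, $\log\|\pi(g^{\pm1})\|_2\lesssim\psi(g)$ and
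$\psi\ge1$, this is at least $e^{-b\psi(g)}|X|^2$ for large $b$. We may
also assume that $0\le\chi\le b\psi$.

The manifold $G$ is Stein by Theorem~\ref{Ar}(B). A left-invariant
holomorphic form of top degree trivializes its canonical bundle and
induces the Haar measure. The estimate of H\"ormander and Demailly
\cite{De82} for forms with values in the canonical bundle, with the
weight $\phi+\chi$ and the K\"ahler metric $i\partial\dbar\chi$,
therefore gives a solution with
$$
\int_G|u|^2e^{-\phi-\chi}\le
\int_G|v|^2_{i\partial\dbar\chi}\,e^{-\phi-\chi}\,.
$$
The bounds on $\chi$ and on its Levi form turn this into the stated
inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Fix a compact neighbourhood $U$ of the identity. By the mean value
inequality and left invariance,
\begin{equation}\label{mean}
|h(g)|^2\le C\int_{gU}|h|^2\qquad(h\in\cO(G),\ g\in G)\,.
\end{equation}
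For $\delta>0$ put
$$
\phi:=\log(1+|f|^2)+\delta\psi^a,\qquad
\Phi:=\phi+\delta\psi^a+b\psi\,.
$$
The function $\phi$ satisfies the assumptions of Lemma~\ref{cut}. Since
$\psi\lesssim d$ and $d(gx)\le d(g)+C$ for $x\in U$, we can fix $\delta$
so small that
\begin{equation}\label{Phi}
\sup_{gU}\Phi\le2\sigma'd(g)^a+C\qquad(g\in G)\,.
\end{equation}

Choose smooth functions $\kappa_j\colon G\to[0,1]$ with compact support
such that $\kappa_j=1$ on $\{\psi\le j\}$ and $|\dbar\kappa_j|$ is
bounded uniformly in~$j$. (Convolve the indicator of a large compact
set on the right with a fixed bump function.) Apply Lemma~\ref{cut}
with $r$ so large that $\psi\le r$ on the support of $\kappa_j$, and
call the resulting function $\phi_j$. Since $\phi_j=\phi$ on that
support and $|f|^2e^{-\phi}\le e^{-\delta\psi^a}$, Lemma~\ref{dbar}
provides $u_j$ with $\dbar u_j=f\dbar\kappa_j$ and
\begin{equation}\label{uj}
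\int_G|u_j|^2e^{-\phi_j-b\psi}\le
C\int_{\{\psi\ge j\}}e^{b\psi-\delta\psi^a}\,.
\end{equation}
The right-hand side tends to $0$, because $a>1$ and the volume growth
is at most exponential.

The function $f_j:=\kappa_jf-u_j$ is holomorphic. From
$\phi_j\lesssim\psi$ we see that $|f_j|^2e^{-C_j\ell}$ is integrable for
some $C_j$, and so $f_j\in\cO_{exp}(G)$ by~\eqref{mean}. Further,
$\Phi\ge\phi$ and $\Phi\ge\phi_j+b\psi$. Hence
$$
\int_G|f-f_j|^2e^{-\Phi}\le
2\int_{\{\psi\ge j\}}e^{-\delta\psi^a}+
2\int_G|u_j|^2e^{-\phi_j-b\psi}\to0
$$
by~\eqref{uj}. Together with \eqref{mean} and \eqref{Phi}, this shows
that $f_j\to f$ in the norm $h\mapsto\sup|h|e^{-\sigma'd^a}$.

This norm is continuous on $\cO_{exp}(G)$, as
$e^{n\ell-\sigma'd^a}$ is bounded for each~$n$. By Theorem~\ref{Ar}(C),
we can therefore replace the functions $f_j$ by polynomials.
\end{proof}

\section{Heat kernel measures and strong hypercontractivity}\label{SH}

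Now let $G$ be an arbitrary connected complex Lie group. Fix a complex
subspace $V$ generating $\fg$, a Hermitian inner product on $V$, and an
orthonormal basis $X_1,\dots,X_m$. Regarding elements of $\fg$ as real
left-invariant vector fields, put
$$
\Delta:=\sum_{j=1}^m\bigl(X_j^2+(iX_j)^2\bigr)\,.
$$
Let $(\mu_t)$ be the convolution semigroup of probability measures with
generator $\Delta/4$, and let $d(g)$ be the Carnot--Carath\'eodory
distance from $1$ to~$g$. For $0<p<\infty$ we denote the (quasi)norm of
$L^p(\mu_t)$ by $\|\cdot\|_{p,t}$. We also write $\gamma_t$ for the
Gaussian measure on $V$ with density $(\pi t)^{-m}e^{-|v|^2/t}$.

The following facts are classical.
\begin{itemize}
\item[(H1)] The function $d$ is a continuous symmetric length function
with $d\simeq\ell$, and the corresponding metric is geodesic. The
measure $\mu_t$ has a positive density, which is continuous in $(t,g)$
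\cite{VSC,DGS1}.
\item[(H2)] If $s>t$, then $e^{d^2/s}\in L^1(\mu_t)$. This follows from
the Gaussian upper bound, by which the density is at most
$C_{t,c}\,e^{-cd^2/t}$ for every $c<1$ \cite{VSC,DGS1}.
\item[(H3)] For every open set $O\subset G$,
$\liminf_{\tau\to0}\tau\log\mu_\tau(O)\ge-\inf_Od^2$. This is the lower
half of the large deviation principle for a diffusion in small time
\cite{Az80}.
\item[(H4)] The image of $\gamma_{t/k}^{\otimes k}$ under
$(v_1,\dots,v_k)\mapsto\exp v_1\cdots\exp v_k$ tends weakly to $\mu_t$
as $k\to\infty$ \cite{SV73}.
\end{itemize}

Here is the main statement of the section.

\begin{thm}\label{hyper}
Let $G$ be a connected complex Lie group. If $0<p\le q<\infty$ and
$qs\le pt$, then
$$
\|f\|_{q,s}\le\|f\|_{p,t}\qquad(f\in\cH^p_t(G))\,.
$$
\end{thm}

For $G=\CC^m$ this is Janson's theorem \cite{Ja83,Ja97}; see also
\cite{Ca91}. We first transfer it to matrix coefficients and then use
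approximation. The device of transferring a Gaussian inequality to a
group through products of small increments is borrowed from work on
logarithmic Sobolev inequalities \cite{Gr92,BCH}.

\begin{lm}\label{hypM}
Let $h\in\cM(G)$ and put
$F_k(v_1,\dots,v_k):=h(\exp v_1\cdots\exp v_k)$. For all $p,t>0$,
\begin{equation}\label{discr}
\int_{V^k}|F_k|^p\,d\gamma_{t/k}^{\otimes k}\to\|h\|_{p,t}^p\,.
\end{equation}
Moreover, $|h(1)|\le\|h\|_{p,t}$, and $h$ satisfies the inequality in
Theorem~\ref{hyper}.
\end{lm}
\begin{proof}
Take an integer $N>p/2$. The function $|h|^{2N}$ is a coefficient of a
finite-dimensional representation $\Pi$ of the underlying real Lie
group. So the integral of $|F_k|^{2N}$ is the same coefficient of the
matrix
$$
\Bigl(\int_Ve^{d\Pi(v)}\,d\gamma_{t/k}(v)\Bigr)^k=(1+O(1/k))^k\,,
$$
which is bounded in~$k$. Thus the functions $|F_k|^p$ are uniformly
integrable, and \eqref{discr} follows from~(H4).

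Each $F_k$ is an entire function of exponential type on~$V^k$. Apply
to it the mean value inequality at the origin and Janson's theorem,
and let $k\to\infty$.
\end{proof}

To use Theorem~\ref{approx} we must know the exact order of the
exponent in a pointwise bound. For $p=2$ the next lemma is contained
in \cite{DG97,DGS1}.

\begin{lm}\label{point}
For $p>0$ and $0<s<t$ there is $C$ such that
$$
|f|^p\le C\|f\|_{p,t}^p\,e^{d^2/s}\qquad(f\in\cH^p_t(G))\,.
$$
\end{lm}
\begin{proof}
By (H1) and the mean value inequality, for each $\tau>0$ and each
compact set $K\subset G$,
\begin{equation}\label{loc}
\sup_K|h|\le C_{K,\tau}\|h\|_{p,\tau}\qquad(h\in\cO(G))\,.
\end{equation}
So we need only consider points $g$ with $d(g)$ large.

Choose $t'\in(s,t)$ and $\eps>0$ with $(1+2\eps)^2/t'<1/s$, and put
$U_\eps:=\{d<\eps\}$. Cover the compact set $\{d\le1+\eps\}$ by
finitely many sets $y_iU_{\eps/2}$ with $d(y_i)\le1+\eps$. If
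$y\in y_iU_{\eps/2}$, then $yU_\eps\supset y_iU_{\eps/2}$. Hence (H3)
implies that, for all sufficiently small $\tau$,
\begin{equation}\label{step}
\mu_\tau(yU_\eps)\ge e^{-(1+2\eps)^2/\tau}
\qquad\text{whenever }d(y)\le1+\eps\,.
\end{equation}

Let $k:=\lceil d(g)\rceil$ and pick points $1=g_0,\dots,g_k=g$ on a
minimizing geodesic so that $d(g_{i-1}^{-1}g_i)\le1$. If
$x\in g_{i-1}U_\eps$, then $d(x^{-1}g_i)\le1+\eps$. We apply
\eqref{step}, with $\tau=t'/k$ and $y=x^{-1}g_i$, to each factor of
$\mu_{t'}=\mu_\tau^{*k}$ and obtain
\begin{equation}\label{ball}
\mu_{t'}(gU_\eps)\ge e^{-(1+2\eps)^2k^2/t'}\ge e^{-d(g)^2/s}
\end{equation}
when $d(g)$ is large.

If $x\in gU_\eps$, then $x^{-1}g\in U_\eps$. So \eqref{loc}, applied to
$y\mapsto f(xy)$, gives
$$
|f(g)|^p\le C\int_G|f(xy)|^p\,d\mu_{t-t'}(y)\,.
$$
Integration over $x\in gU_\eps$ against $\mu_{t'}$ yields
$\mu_{t'}(gU_\eps)|f(g)|^p\le C\|f\|_{p,t}^p$, and it remains to
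use~\eqref{ball}.
\end{proof}

\begin{pr}\label{loss}
Suppose that $G$ is linear, $f\in\cH^p_t(G)$, and $q,s>0$ satisfy
$qs<pt$. Then for each $x\in G$ the function $y\mapsto f(xy)$ is the
limit of a sequence in $\cP(G)$, both in $L^q(\mu_s)$ and locally
uniformly.
\end{pr}
\begin{proof}
Take $\sigma$ and $\sigma'$ with $1/(pt)<\sigma<\sigma'<1/(qs)$. By
Lemma~\ref{point} and the subadditivity of $d$, we have
$|f(xy)|\le C_xe^{\sigma d(y)^2}$. Since $e^{\sigma'd^2}\in L^q(\mu_s)$
by (H2), the assertion follows from Theorem~\ref{approx} with $a=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hyper}]
The heat kernel measures of the universal covering group project to
those of~$G$. So we may assume that $G$ is simply connected, and hence
linear.

Let $0<t'<t$ and $s':=st'/t$. Approximate $f$ by polynomials in
$L^p(\mu_{t'})$ as in Proposition~\ref{loss}. Lemmas~\ref{PinM}
and~\ref{hypM}, together with Fatou's lemma, show that
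$\|f\|_{q,s'}\le\|f\|_{p,t'}$. In the same way, approximation of
$y\mapsto f(xy)$ in $L^p(\mu_{t-t'})$ gives
$$
|f(x)|^p\le\int_G|f(xy)|^p\,d\mu_{t-t'}(y)\qquad(x\in G)\,.
$$
Integrating against $\mu_{t'}$, we get $\|f\|_{p,t'}\le\|f\|_{p,t}$.
Thus $\|f\|_{q,s'}\le\|f\|_{p,t}$ for every $s'<s$. As $s'\to s$, the
densities converge pointwise by (H1), and Fatou's lemma completes the
proof.
\end{proof}

In the setting of \cite{EGS} the theorem takes the following form.

\begin{co}\label{strat}
Let $G$ be a non-trivial stratified complex Lie group with first layer
$V$ and dilations $\delta_r$, $r>0$, and let $0<p\le q<\infty$. The map
$f\mapsto f\circ\delta_r$ is a contraction from $\cH^p_t(G)$ to
$\cH^q_t(G)$ iff $r^2\le p/q$.
\end{co}
\begin{proof}
The dilation $\delta_r$ takes $\mu_t$ to $\mu_{r^2t}$, so the condition
is sufficient by Theorem~\ref{hyper}. Conversely, let
$\lambda\colon G\to\CC$ be a non-zero holomorphic homomorphism. Its
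distribution under $\mu_t$ is Gaussian, and
$\|e^\lambda\|_{p,t}=e^{cpt}$ with $c>0$ depending only on~$\lambda$.
Testing the inequality on $e^\lambda$, we find that $qr^2\le p$.
\end{proof}

\section{Density of polynomials}\label{DEN}

We keep the notation of Section~\ref{SH}. The loss in
Proposition~\ref{loss} can be removed for almost all values of the
parameters, by the familiar principle that a monotone family has only
countably many jumps. This gives our main result.

\begin{thm}\label{dens}
Let $G$ be a connected linear complex Lie group, with an arbitrary
generating subspace $V\subset\fg$ and an arbitrary Hermitian inner
product on~$V$.

\emph{(A)} For all $p,t>0$, the closure of $\cP(G)$ in $\cH^p_t(G)$
contains every $\cH^q_s(G)$ with $qs>pt$.

\emph{(B)} For each $p>0$, the algebra $\cP(G)$ is dense in
$\cH^p_t(G)$ for all but countably many $t>0$.

\emph{(C)} For each $t>0$, the algebra $\cP(G)$ is dense in
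$\cH^p_t(G)$ for all but countably many $p>0$.

\noindent
The same statements hold for the larger algebra $\cM(G)$.
\end{thm}

Denote by $S_{p,t}$ the closed unit ball of $\cH^p_t(G)$. We isolate a
criterion that will be used twice.

\begin{lm}\label{crit}
Let $G$ be linear. Suppose that each $f\in S_{p,t}$ is a pointwise limit
of functions $f_j\in S_{p,t}\cap\cH^{q_j}_{s_j}(G)$ with $q_js_j>pt$.
Then $\cP(G)$ is dense in $\cH^p_t(G)$.
\end{lm}
\begin{proof}
Let $\|f\|_{p,t}=1$. By Fatou's lemma, $\|f_j\|_{p,t}\to1$. By the
theorem of F.~Riesz, valid for all $0<p<\infty$, pointwise convergence
and convergence of the norms imply that $f_j\to f$ in $L^p(\mu_t)$.
Each $f_j$ lies in the closure of $\cP(G)$ by Proposition~\ref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dens}]
Lemma~\ref{PinM} and (H2) give
$\cP(G)\subset\cM(G)\subset\cH^p_t(G)$. Part~(A) is contained in
Proposition~\ref{loss}.

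(B) By Theorem~\ref{hyper}, $S_{p,s}\subset S_{p,t}$ for $s>t$. Let
$(O_i)$ be a countable base of the topology of the separable Fr\'echet
space $\cO(G)$, and put
$$
t_i:=\sup\{s>0:\ S_{p,s}\cap O_i\ne\emptyset\}\in[0,\infty]\,,
$$
where $\sup\emptyset=0$. Suppose that $t$ is different from all $t_i$,
and let $f\in S_{p,t}$. If $f\in O_i$, then $t_i\ge t$ and hence
$t_i>t$. So every neighbourhood of $f$ meets $S_{p,s}$ for some $s>t$.
Consequently $f$ is a locally uniform limit of functions
$f_j\in S_{p,s_j}\subset S_{p,t}$ with $s_j>t$, and Lemma~\ref{crit}
applies.

(C) Since $\mu_t$ is a probability measure, $S_{q,t}\subset S_{p,t}$
for $q>p$. Repeat the preceding argument with the numbers
$p_i:=\sup\{q>0:\ S_{q,t}\cap O_i\ne\emptyset\}$.
\end{proof}

Let us state the result in terms of Taylor coefficients. Let $J$ be
the ideal of the tensor algebra of $\fg$ generated by the elements
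$X\otimes Y-Y\otimes X-[X,Y]$. A linear functional $\alpha$ on the
tensor algebra is a sequence of functionals $\alpha_n$ on
$\fg^{\otimes n}$, and it has \emph{finite rank} if only finitely many
$\alpha_n$ are non-zero. The space $J^0_t$ consists of those $\alpha$
that vanish on $J$ and satisfy
$$
\|\alpha\|_t^2:=\sum_{n=0}^\infty\frac{t^n}{n!}\,
\bigl\|\alpha_n|_{V^{\otimes n}}\bigr\|^2<\infty\,.
$$
If $G$ is simply connected, the formula
$\alpha_n(Y_1\otimes\dots\otimes Y_n)=(Y_1\cdots Y_nf)(1)$ defines a
unitary map of $\cH^2_t(G)$ onto $J^0_t$ \cite{DG97,DGS1}.

\begin{co}\label{tens}
Let $\fg$ be a finite-dimensional complex Lie algebra with a Hermitian
inner product on a generating subspace. The following conditions are
equivalent.

\emph{(1)} $\fg$ is nilpotent.

\emph{(2)} The elements of finite rank are dense in $J^0_t$ for all but
countably many~$t$.

\emph{(3)} The elements of finite rank are dense in $J^0_t$ for
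some~$t$.
\end{co}
\begin{proof}
Let $G$ be the simply connected group with Lie algebra $\fg$.

(1)$\Rightarrow$(2). Give the exponential coordinates their weights in
the lower central series. A left-invariant vector field lowers the
weighted degree of a polynomial, so polynomials correspond to
functionals of finite rank. Now apply Theorem~\ref{dens}(B).

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1) (cf.\ \cite{Gr98}). Let $Y$ belong to all terms of
the lower central series. For every $n$, it is congruent modulo $J$ to
an element of $\fg^{\otimes n}$. So $\alpha_1(Y)=0$ if $\alpha\in J^0_t$
has finite rank. The functional $f\mapsto(Yf)(1)$ is continuous on
$\cH^2_t(G)$ by \eqref{loc}, and hence it vanishes identically. Applying
it to the coefficients of a faithful representation, we get $Y=0$.
\end{proof}

In the following situation the exceptional set is empty. For a graded
algebra with an adapted sub-Laplacian, one can take for $D$ the
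derivation that defines the grading; this recovers the density
theorems of \cite{DGS2,EGS}.

\begin{pr}\label{allt}
Let $G$ be simply connected. Suppose that $\fg$ has a derivation $D$
such that $DV\subset V$ and $\re\langle Dv,v\rangle>0$ for all non-zero
$v\in V$. Then $\cP(G)$ is dense in $\cH^p_t(G)$ for all $p,t>0$.
\end{pr}
\begin{proof}
For $\eps>0$, let $\omega_\eps$ be the automorphism of $G$ with
differential $e^{-\eps D}$. The restriction $A$ of $e^{-\eps D}$ to $V$
has norm $c<1$. For any $\tau>0$, the measure $\gamma_{c^2\tau}$ is the
convolution of $A_*\gamma_\tau$ with a (possibly degenerate) Gaussian
measure that is invariant under multiplication by unimodular scalars.
If $h\in\cM(G)$ and $F_k$ is as in Lemma~\ref{hypM}, then $|F_k|^p$ is
plurisubharmonic, and so
$$
\int_{V^k}|F_k(Av_1,\dots,Av_k)|^p\,d\gamma_{s/k}^{\otimes k}\le
\int_{V^k}|F_k|^p\,d\gamma_{c^2s/k}^{\otimes k}\qquad(s>0)\,.
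$$
By \eqref{discr}, $\|h\circ\omega_\eps\|_{p,s}\le\|h\|_{p,c^2s}$.

Choose $s$ with $c^2s<t<s$ and let $f\in S_{p,t}$. We approximate $f$ by
polynomials in $L^p(\mu_{c^2s})$ and use Fatou's lemma and
Theorem~\ref{hyper}. This gives
$$
\|f\circ\omega_\eps\|_{p,s}\le\|f\|_{p,c^2s}\le1\,.
$$
Thus $f\circ\omega_\eps\in S_{p,s}\subset S_{p,t}$. Since
$f\circ\omega_\eps\to f$ pointwise as $\eps\to0$, Lemma~\ref{crit}
applies.
\end{proof}

Three examples indicate the scope of these results.

\begin{exm}
Let $\fg=\fg_1\oplus\dots\oplus\fg_k$ be a positively graded complex Lie
algebra, let $V=\fg$, and let $D$ act on $\fg_j$ as multiplication
by~$j$. The inner products for which $\re\langle Dv,v\rangle$ is
positive definite form an open set, and this set contains all inner
products that make the layers orthogonal. So, on the simply connected
group, density of polynomials for all $p$ and $t$ persists under small
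perturbations of an adapted inner product, even when they destroy the
circular symmetry.
\end{exm}

\begin{exm}
Dixmier and Lister \cite{DL57} constructed a nilpotent Lie algebra of
dimension $8$ all of whose derivations are nilpotent. It has no positive
grading, so neither \cite{DGS2} nor Proposition~\ref{allt} applies to any
sub-Laplacian on the corresponding simply connected complex group.
By Theorem~\ref{dens}, for each sub-Laplacian the polynomials in eight
variables are nevertheless dense in $\cH^2_t(G)$ for all but countably
many~$t$.
\end{exm}

\begin{exm}\label{nonlin}
We modify the quotient of the Heisenberg group discussed in the
introduction of \cite{Ar19}. Let $\widetilde G$ be $\CC^4$ with the
multiplication
$$
(x,y,z,w)(x',y',z',w'):=(x+x',\,y+y',\,z+z'+xy',\,w+w')\,,
$$
and let $G$ be its quotient by the discrete central subgroup
$$
\{(0,0,z,w):\ z\in\Z,\ \sqrt2\,z+w\in\Z\}\,.
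$$
The center of $G$ is $(\CC^\times)^2$, and $G$ is biholomorphic to
$\CC^2\times(\CC^\times)^2$. So $G$ is a Stein group. In a
finite-dimensional holomorphic representation of $G$, the generator of
the $z$-axis acts by an operator that is nilpotent by Lie's theorem and
semisimple because the center is a torus. This operator is therefore
zero. Hence all functions in $\cM(G)$ are independent of $z$, and by
\eqref{loc} so are all functions in its closure in $\cH^p_t(G)$.

On the other hand, for $j,k\in\Z$ the function
$$
f_{jk}:=\exp\bigl(2\pi i\,((j+k\sqrt2)z+kw)\bigr)
$$
is well defined on~$G$. Each $g\in G$ has a lift with
$|z|\le C(1+d(g))^2$ and $|w|\le C(1+d(g))$. Given $p$ and $t$, we can
choose $j$ and $k$ so that $j+k\sqrt2$ is non-zero but as small as we
please, and then $f_{jk}\in\cH^p_t(G)$ by (H2). As $f_{jk}$ depends on
$z$, the algebra $\cM(G)$ is not dense in $\cH^p_t(G)$ for any $p$
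and~$t$.
\end{exm}

\end{document}
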